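# Local filters and optimal sampling designs for integrals of Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sacks–Ylvisaker problem asks where to observe a Gaussian process in order to predict a weighted integral of it with the least mean squared error. Its asymptotic solution is known on an interval for processes that behave locally like Brownian motion or one of its iterated integrals. We solve it on an interval for every smoothness index, including all Matérn processes and fractional Brownian motions. The minimal error has an explicit leading constant, and sampling at the quantiles of a power of the weight function attains it. In every dimension we prove that the normalized minimal error converges and identify the limiting distribution of optimal designs. The limit involves one universal constant, which we bound but do not evaluate in dimensions two and higher. The proofs reduce the problem to a periodic one by polynomial-annihilating filters and a block diagonal approximation. On the circle we show that the rectangle rule is exactly optimal, among all nodes and real weights, for Sobolev spaces of any real order above one half.

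**MSC.** Primary 62K05, 62M40; secondary 60G15, 65D32.

**Keywords.** Sampling design, Gaussian process, Bayesian quadrature, fixed-domain asymptotics, preconditioning.

## 1 Introduction

Predicting a weighted integral $\int_D vZ$ of a Gaussian process $Z$ from $n$ observations is a basic task in geostatistics. The same computation underlies Bayesian quadrature and regression with correlated errors. Once the sites are fixed, the best coefficients solve a linear system. Choosing the sites is much harder, and most of the theory concerns the limit $n\to\infty$ on a fixed domain.

Sacks and Ylvisaker [12, 13] treated processes on an interval that behave locally like Brownian motion or its integral. They showed that it is asymptotically optimal to sample at the quantiles of a density proportional to a power of $|v|$. Ritter [10] extended this to any number of integrations, confirming a conjecture of Eubank, Smith and Smith. These results cover the smoothness indices $\nu=1/2,3/2,\dots$. For such $\nu$ the reproducing kernel norm is local, and lower bounds follow from the theory of optimal monosplines [21].

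That theory is unavailable for other $\nu$, and so for most Matérn processes and fractional Brownian motions. The error of particular designs has been computed in this case [5, 9, 15]. To our knowledge, however, the minimum over all designs was known only up to a constant factor; see [11].

Less is known in several dimensions, where the problem goes back to Ylvisaker [19]. The order of the minimal error is classical [11]. Sobolev [14] found the sharp error of lattice rules. Stein [16] analyzed planar designs that are locally lattices of varying density, and conjectured that the best of them are optimal among all rules. We know of no proof that the normalized minimal error converges, or that optimal designs have a limiting distribution.

Our first ingredient comes from covariance estimation. Keshavarz, Nguyen and Scott [6] precondition a Matérn field with local filters that annihilate polynomials, following [8, 17]. They prove that the filtered values have summable correlations, even at irregular sites. They then split the data into bins and discard all covariances between bins. We apply the same two steps to the error of a cubature rule. A good rule has an error that is a sum of local filters, so its variance splits over bins. Within a bin the weight is nearly constant and the problem becomes periodic. A dual block diagonal approximation gives a matching lower bound for all designs. The resulting formula resembles Zador's theorem on quantization [20] and its analogue for optimal location problems [1].

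The second ingredient is an exact solution of the periodic problem on the circle. Linear programming bounds for energy [2] apply when the coefficients are nonnegative, but optimal coefficients may have either sign. We use instead Vybíral's version of Schur's product theorem [18], which has given quadrature lower bounds in [4, 7]. The new point is an auxiliary function for which this method loses nothing.

Together these give the following result. Let the spectral density decay like $\beta|\xi|^{-2s}$, where $s=\nu+d/2$. Then the minimal mean squared error $V_n$ satisfies

$$n^{2s/d}\,V_n\;\longrightarrow\;\beta\,A(d,s)\Big(\int_D|v|^{2d/(2s+d)}\Big)^{(2s+d)/d},\qquad A(1,s)=2\zeta(2s).$$

This settles the problem on an interval for every $\nu>0$. For $d\ge2$ it determines the dependence on the weight, the domain and the covariance. We do not evaluate $A(d,s)$ for $d\geq 2$, and we do not prove Stein's conjecture. We reduce it to a single identity for $A(2,s)$, and show that for the exponential covariance it holds to within $3.1\%$ in root mean squared error.

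**Plan of the paper.** Section 2 defines the design problem and the filters. Section 3 treats the periodic problem, and Section 4 states the fixed-domain results. Sections 5 and 6 contain examples and a discussion. The main proofs are in Section 7. Appendix A studies covariances of filters, and Appendix B collects auxiliary lemmas.

**Notation.** We write $e(t)=\exp(2\pi it)$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A finite signed measure $\varepsilon$ has Fourier transform $\hat\varepsilon(\xi)=\int e(-\xi\cdot x)\,\varepsilon(dx)$ and total variation $\|\varepsilon\|$. For $r>0$ we put $\|v\|_r=(\int|v|^r)^{1/r}$. The symbol $|X|$ denotes cardinality for a finite set and volume for a cube. The Riemann zeta function is $\zeta$. Constants $C$ and $c$ may change from line to line.

## 2 Integration errors and preconditioning

### 2.1 Gaussian processes observed at freely chosen sites

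Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $v\in L^2(D)$ be real and extended by zero. Let $Z$ be a centered stationary Gaussian process with spectral density $f$. For a compactly supported measure $\varepsilon$, the variance of $\int Z\,d\varepsilon$ is

$$\mathcal E_f(\varepsilon)=\int|\hat\varepsilon(\xi)|^2f(\xi)\,d\xi .$$

We also allow intrinsic random functions, for which $f$ is not integrable at the origin. In that case $\mathcal E_f(\varepsilon)$ may be infinite.

**Assumption 2.1.** There are $s>d/2$, $\beta>0$ and an integer $m>s$ such that:

1. $|\xi|^{2s}f(\xi)\to\beta$ as $|\xi|\to\infty$;
2. $f$ is bounded away from zero on bounded sets;
3. $|\xi|^{2m}f(\xi)$ is locally integrable.

Throughout, we put

$$\nu=s-\frac d2,\qquad r=\frac{2d}{2s+d}.$$

For a finite design $X\subset\overline D$, define

$$V(X;v)=\inf_{w\in\mathbb R^X}\mathcal E_f\Big(v\,dx-\sum_{x\in X}w_x\delta_x\Big),\qquad V_n(v)=\inf_{|X|\le n}V(X;v).$$

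Thus $V(X;v)$ is the error of the best linear predictor of $\int vZ$. The triangle inequality gives

$$V(X\cup X';v+v')^{1/2}\le V(X;v)^{1/2}+V(X';v')^{1/2}.\tag{2.1}$$

**Remark 2.1.** For stationary $Z$, the quantity $V(X;v)$ is also the squared worst-case error of the best rule on $X$ over the unit ball of the reproducing kernel Hilbert space. For a Matérn process this space is the Sobolev space $H^s$.

### 2.2 Preconditioning

Write $\mathcal E$ for $\mathcal E_f$ with $f(\xi)=|\xi|^{-2s}$, and $\mathcal E(\cdot,\cdot)$ for the associated bilinear form.

**Definition 2.1.** An *$h$-filter at $z$* is a finite signed measure that is supported in $\{|x-z|\le Lh\}$ and annihilates all polynomials of degree less than $m$. The constant $L$ does not depend on $h$.

The filters of [6] are discrete measures of this kind. Ours also have an absolutely continuous part. To construct one, let $\sigma$ be a measure supported near $z$, and take a nearby translate of $h\{0,\dots,m-1\}^d$ with tensor Lagrange polynomials $P_y$. Then

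$$\sigma-\sum_y\Big(\int P_y\,d\sigma\Big)\delta_y\tag{2.2}$$

is an $h$-filter with total variation at most $C\|\sigma\|$. When $d=1$, any $m$ nearby points with gaps comparable to $h$ serve equally well.

## 3 The periodic problem

An *$n$-point periodic rule* is a measure $\mu=\sum_{j=1}^nw_j\delta_{x_j}$ on $\mathbb T^d$ with real weights and $\sum_jw_j=1$. Define

$$B(\mu)=\sum_{k\in\mathbb Z^d\setminus\{0\}}|k|^{-2s}|\hat\mu(k)|^2,\qquad A=A(d,s)=\inf_{n\geq1}\ \inf_{\mu}\ n^{2s/d}B(\mu),$$

where the inner infimum is over $n$-point periodic rules. On the circle the inner problem can be solved for every $n$, and for every completely monotone spectrum.

**Theorem 3.1.** *Let $a_k=\int_{(0,1)}q^k\,\tau(dq)$ for $k\ge1$, where $\tau$ is a nonzero positive measure and $\sum_ka_k<\infty$. Every $n$-point periodic rule on $\mathbb T$ satisfies*

$$\sum_{k\ne0}a_{|k|}\,|\hat\mu(k)|^2\ \ge\ 2\sum_{j\ge1}a_{jn}.$$

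*Equality holds if and only if the nodes are equally spaced and all weights equal $1/n$. In particular, $A(1,s)=2\zeta(2s)$ for every $s>1/2$.*

**Remark 3.1.** Take $a_k=k^{-2s}$. The theorem says that the rectangle rule is the best quadrature formula for the periodic $L^2$ Sobolev class of order $s$, uniquely up to translation. For integer $s$ this is known [21]. We have not seen it for any other $s$.

For a lattice $\mathcal L$ of covolume one, let $\zeta_{\mathcal L}(2s)=\sum_{k\in\mathcal L\setminus\{0\}}|k|^{-2s}$.

**Proposition 3.1.** *For all $d\geq1$ and $s>d/2$,*

$$0<\frac{\pi^s}{\Gamma(s)}\Big(\frac1\nu-\frac1s\Big)\ \le\ A(d,s)\ \le\ \inf_{\mathcal L}\zeta_{\mathcal L}(2s).$$

## 4 Fixed-domain asymptotic theory

Assumption 2.1 is in force in this section. The first result bounds the error of any sequence of designs in terms of its limiting distribution. No separation or regularity of the sites is required.

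**Theorem 4.1.** *Let $X_n\subset\overline D$ have at most $n$ points. Suppose that $n^{-1}\sum_{x\in X_n}\delta_x$ converges weakly to a measure $\lambda$, possibly along a subsequence. Let $g$ be the density of the absolutely continuous part of $\lambda$. Then, along that subsequence,*

$$\liminf\ n^{2s/d}\,V(X_n;v)\ \ge\ \beta A\int_{\{v\ne0\}}v^2g^{-2s/d}.$$

The right side is least when $g$ is proportional to $|v|^r$, and this least value is attained.

**Theorem 4.2.** *For every $v\in L^2(D)$,*

$$\lim_{n\to\infty}n^{2s/d}\,V_n(v)=\beta A\,\|v\|_r^2 .$$

*Suppose that $v\ne0$ and that designs $X_n$ with at most $n$ points satisfy $V(X_n;v)/V_n(v)\to1$. Then $n^{-1}\sum_{x\in X_n}\delta_x$ converges weakly to the probability measure with density $|v|^r/\int|v|^r$.*

Now let $D=(0,1)$, and let $g$ be a continuous, strictly positive probability density on $[0,1]$. The *regular sequence* generated by $g$ consists of the designs $X_n^g=\{x_0,\dots,x_{n-1}\}$ with $\int_0^{x_i}g=i/n$.

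**Theorem 4.3.** *Let $d=1$ and $s>1/2$. For every $v\in L^2(0,1)$,*

$$n^{2s}V_n(v)\to2\zeta(2s)\,\beta\Big(\int_0^1|v|^{2/(2s+1)}\Big)^{2s+1},\qquad n^{2s}V(X_n^g;v)\to2\zeta(2s)\,\beta\int_0^1v^2g^{-2s}.$$

*In particular, if $v$ is continuous and has no zero on $[0,1]$, the regular sequence generated by $g\propto|v|^{2/(2s+1)}$ is asymptotically optimal among all designs.*

**Remark 4.1.** The proofs run as follows. For the upper bounds, we write the error of a periodic rule as a sum of translates of one filter, a device that Sobolev [14] used for lattices. Summable correlations then let us join such rules at different densities. For the lower bound, we regard the sites in each bin as a periodic design and take the periodic function that it integrates worst. These functions oscillate rapidly. Cutting them off and adding them therefore leaves their norms additive to leading order.

## 5 Examples

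### 5.1 Fractional Brownian motion

Let $Z$ be fractional Brownian motion on $[0,1]$ with $\mathbb EZ(t)^2=t^{2H}$, where $0<H<1$. Its increments have spectral density $\beta|\xi|^{-2H-1}$, with

$$\beta=\frac{\Gamma(2H+1)\sin(\pi H)}{(2\pi)^{2H+1}}.$$

Since $Z(0)=0$, the error of a design $X$ is $V(X\cup\{0\};v)$. One extra site does not affect the limits. By the functional equation of $\zeta$, we have $2\zeta(2H+1)\beta=|\zeta(-2H)|$. The minimal error is therefore asymptotic to

$$|\zeta(-2H)|\,\Big(\int_0^1|v|^{1/(H+1)}\Big)^{2H+2}\,n^{-2H-1}.$$

At $H=1/2$ this gives the constant $1/12$ and the density $|v|^{2/3}$ of Sacks and Ylvisaker.

### 5.2 Matérn processes

A Matérn process with variance $\phi$, range $\rho$ and smoothness $\nu$ satisfies Assumption 2.1 with

$$\beta=\phi\rho^{-2\nu}\,\frac{\Gamma(s)}{\Gamma(\nu)\,\pi^{d/2}(2\pi)^{2\nu}}.$$

The minimal error thus depends on $(\phi,\rho)$ only through $\phi\rho^{-2\nu}$ to leading order. The optimal density depends on neither parameter.

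### 5.3 Triangular designs in the plane

Let $d=2$, and let $\mathcal T$ be the triangular lattice of covolume one. Apply the construction in the proof of Theorem 4.2 to rational approximations of $\mathcal T$. It yields locally triangular designs with limiting constant $\beta\zeta_{\mathcal T}(2s)\|v\|_r^2$. Such designs are asymptotically optimal, as conjectured in [16], exactly when

$$A(2,s)=\zeta_{\mathcal T}(2s).$$

This condition does not involve $D$, $v$ or the low frequencies of $f$.

For the exponential covariance, $s=3/2$, and Proposition 3.1 gives

$$8.377<8\pi/3\le A(2,3/2)\le\zeta_{\mathcal T}(3)\approx8.893 .$$

Hence the root mean squared error of these designs is asymptotically less than $1.031$ times that of the best design.

## 6 Discussion

We have determined the asymptotically minimal error for predicting an integral on an interval, for every smoothness index, and shown that regular sequences attain it. In higher dimensions we have found the form of the minimal error and the distribution of optimal sites.

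Two questions remain. The first is the value of $A(d,s)$ for $d\ge2$. This is a crystallization problem, complicated by the freedom to use weights of either sign. Even in dimensions $8$ and $24$, universal optimality [3] does not directly cover such weights. The second question is the analogous problem for predicting the whole path. Our proof of Theorem 3.1 uses the fact that the same weights are optimal for every $q$, and this fails for interpolation.

## 7 Proofs

**Proof of Theorem 3.1.** Fix $q\in(0,1)$. With $z=e(x)$, put

$$M(x)=\frac{1+z+\dots+z^{n-1}}{1-qz}.$$

The Fourier coefficients of $M$ are nonnegative, so $M$ is positive definite. Its zeros on $\mathbb T$ are exactly $1/n,\dots,(n-1)/n$.

The function $|M|^2$ is a multiple of the product of a Fejér kernel and a Poisson kernel. Its Fourier coefficients are

$$\gamma_k=\gamma_{-k}=\frac1{1-q^2}\sum_{|l|<n}(n-|l|)\,q^{|k-l|}.$$

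Let $\kappa=(1-q^2)^{-1}\sum_{|l|<n}(n-|l|)q^{-l}$. We have $q^{|k-l|}\le q^{k-l}$, with equality when $k\ge l$. Hence

$$\gamma_k\le\kappa\,q^{|k|}\ \text{ for all }k,\qquad\gamma_k=\kappa\,q^{|k|}\ \text{ for }|k|\ge n-1.\tag{7.1}$$

By (7.1), the identity $\hat\mu(0)=1$ and Lemma B.1,

$$\kappa\sum_{k\ne0}q^{|k|}|\hat\mu(k)|^2\ \ge\ \sum_{i,j}w_iw_j|M(x_i-x_j)|^2-\gamma_0\ \ge\ \frac{M(0)^2}{n}-\gamma_0.\tag{7.2}$$

Consider the rectangle rule. For it, $|\hat\mu(k)|$ is the indicator of $n\mathbb Z$, so the first inequality in (7.2) is an equality by (7.1). The second is an equality because $M$ vanishes at all differences of distinct nodes. The right side of (7.2), which does not depend on $\mu$, therefore equals $2\kappa\sum_{j\ge1}q^{jn}$. Dividing by $\kappa$ and integrating against $\tau$ proves the inequality of the theorem.

If equality holds, then it holds throughout (7.2) for some $q$. By Lemma B.1, the weights are then equal and $M(x_i-x_j)=0$ for $i\ne j$. So the nodes are equally spaced.

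Finally, $k^{-2s}=\Gamma(2s)^{-1}\int_0^\infty e^{-tk}t^{2s-1}dt$ is of the required form. Thus $\min_\mu B(\mu)=2\zeta(2s)n^{-2s}$ for every $n$. ∎

**Proof of Proposition 3.1.** Let $\mu$ be an $n$-point periodic rule with nodes in $[0,1)^d$. Repeat it over $N^d$ unit cells, and apply Lemma B.1 with $M(x)=e^{-\pi|x|^2/(2t)}$. Dividing by $N^d$ and letting $N\to\infty$ gives

$$\sum_{i,j}w_iw_j\sum_{l\in\mathbb Z^d}e^{-\pi|x_i-x_j+l|^2/t}\ge\frac1n .$$

By Poisson summation, this says that $\sum_{k\ne0}e^{-\pi t|k|^2}|\hat\mu(k)|^2\ge t^{-d/2}/n-1$. Now use

$$|\xi|^{-2s}=\frac{\pi^s}{\Gamma(s)}\int_0^\infty e^{-\pi t|\xi|^2}t^{s-1}\,dt,\tag{7.3}$$

and keep only the range $t\le n^{-2/d}$. We obtain

$$B(\mu)\ge \frac{\pi^s}{\Gamma(s)}\Big(\frac1\nu-\frac1s\Big)n^{-2s/d}.$$

For the upper bound, let $\mathcal L'$ be a sublattice of $\mathbb Z^d$ of index $n$. Equal weights on its dual lattice, taken modulo $\mathbb Z^d$, give an $n$-point rule with $n^{2s/d}B(\mu)=\zeta_{\mathcal L}(2s)$, where $\mathcal L=n^{-1/d}\mathcal L'$. Such $\mathcal L$ are dense among lattices of covolume one, and $\zeta_{\mathcal L}(2s)$ is continuous in $\mathcal L$. ∎

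**Proof of Theorem 4.1.** We may take $\beta=1$. Let $G\in H^s(\mathbb R^d)$ be real and vanish on $X_n$. Then $\hat G\in L^1$, and $\int vG=\int G\,d\varepsilon$ for the error measure $\varepsilon$ of any rule on $X_n$. Fourier inversion and the inequality $2|ab|\le|a|^2f+|b|^2/f$ give

$$V(X_n;v)\ \ge\ 2\int vG-\int|\hat G|^2/f.\tag{7.4}$$

We construct $G$ bin by bin.

Fix $\delta>0$ and $\ell=2^{-i}$. Partition $\mathbb R^d$ into half-open dyadic cubes $Q$ of side $\ell$. Let $v^\ell$ and $g^\ell$ be the step functions equal on $Q$ to

$$v_Q=\ell^{-d}\int_Qv\qquad\text{and}\qquad\ell^{-d}\lambda(Q),$$

respectively. Fix a smooth $\chi$ with $0\le\chi\le1$ and compact support in $(0,\ell)^d$. Let $\chi_Q$ be its translate to $Q$, and put $\chi^*=\sum_Q\chi_Q$.

Let $N=\lceil\ell(\delta n)^{1/d}\rceil$ and $h=\ell/N$, so that $h^{-d}\sim\delta n$. Define

$$Y_Q=(X_n\cap\operatorname{supp}\chi_Q)\cup(h\mathbb Z^d\cap Q),$$

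regarded as a subset of $\mathbb R^d/\ell\mathbb Z^d$. Let $u_Q$ and $b_Q$ be the periodic function and the number that Lemma B.2 attaches to $Y_Q$. Set

$$G=\sum_Qv_Q\,\chi_Q\,u_Q,\qquad S=\sum_Qv_Q^2\,\ell^d\,b_Q .$$

Both sums have a fixed finite number of nonzero terms. The function $G$ vanishes on $X_n$, and $S=O(h^{2s})$.

*Claim 1. As $n\to\infty$, we have $\int|\hat G|^2/f\le S+o(h^{2s})$.*

Let $\Lambda$ be the Fourier multiplier $|\xi|^s$. In the notation of Appendix B, Lemma B.2 gives $[u_Q]_s\le Ch^s$ and $[u_Q]_0\le Ch^{2s}$. Since $\eta$ in Lemma B.3 is arbitrary,

$$\Big\|\Lambda G-\sum_Qv_Q\,\chi_Q\,\Lambda u_Q\Big\|_2=o(h^s).$$

The terms of this sum have disjoint supports, and $\|\chi_Q\Lambda u_Q\|_2^2\le\ell^d[u_Q]_s^2=\ell^db_Q$. Hence $\|\Lambda G\|_2^2\le S+o(h^{2s})$. Also $\|G\|_2^2=O(h^{4s})$.

By the first two parts of Assumption 2.1, $1/f\le(1+\eta)|\xi|^{2s}+C_\eta$ for every $\eta>0$. The claim follows.

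*Claim 2. With $C$ depending only on $d$ and $s$, we have $\big|\int vG-S\big|\le Ch^{2s}\|v\|_2\,\|v\chi^*-v^\ell\|_2$.*

Since $u_Q$ has mean $b_Q$,

$$\int vG-S=\sum_Qv_Q\int_Q(v\chi_Q-v_Q)\,u_Q .$$

We have $\|u_Q\|_{L^2(Q)}\le C\ell^{d/2}h^{2s}$ and $\sum_Qv_Q^2\ell^d\le\|v\|_2^2$. The Cauchy–Schwarz inequality gives the claim.

To finish, note that $\operatorname{supp}\chi_Q$ is a compact subset of $Q$. Weak convergence therefore gives $\limsup|Y_Q|/n\le\lambda(Q)+\delta\ell^d$. Combining (7.4), the two claims and the lower bound on $b_Q$ in Lemma B.2, we get

$$\liminf n^{2s/d}V(X_n;v)\ \ge\ A\int(v^\ell)^2(g^\ell+\delta)^{-2s/d}-C\delta^{-2s/d}\|v\|_2\,\|v\chi^*-v^\ell\|_2 .$$

Let $\chi$ increase to the indicator of $(0,\ell)^d$, and then let $\ell\to0$. We have $v^\ell\to v$ in $L^2$, and $g^\ell\to g$ almost everywhere by the differentiation theorem for measures. The right side tends to $A\int v^2(g+\delta)^{-2s/d}$. Monotone convergence as $\delta\to0$ completes the proof. ∎

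**Proof of Theorem 4.2.** The case $v=0$ is trivial, so let $v\neq0$.

*Lower bound.* Since $\overline D$ is compact, every sequence of designs has a subsequence to which Theorem 4.1 applies, with $\int g\le1$. Because $r/2+rs/d=1$, Hölder's inequality gives

$$\int|v|^r\le\Big(\int_{\{v\neq0\}}v^2g^{-2s/d}\Big)^{r/2}\Big(\int g\Big)^{rs/d}.\tag{7.5}$$

Hence $\liminf n^{2s/d}V_n(v)\ge\beta A\|v\|_r^2$.

*Upper bound.* Let $v'=\sum_av_a1_{Q_a}$, where the $v_a$ are nonzero and the $Q_a\subset D$ are finitely many disjoint closed cubes. Such functions are dense in $L^2(D)$. Fix $\delta\in(0,1)$ and an $n_0$-point periodic rule $\mu$. Put $g_a=|v_a|^r/\int|v'|^r$.

Divide $Q_a$ into $N_a^d$ cubic cells of side $h_a$, where $N_a$ is the largest integer with $n_0N_a^d\le(1-\delta)n\,g_a|Q_a|$. Then

$$h_a^{-d}\sim(1-\delta)\,ng_a/n_0,$$

so every $h_a$ is comparable to $h=n^{-1/d}$.

Take the filter $\varepsilon^0$ of Lemma A.3. On each cell place a copy of it, dilated by $h_a$ and normalized to have density one on that cell. Let $\varepsilon_a$ be the sum of the copies in $Q_a$, and put $\varepsilon=\sum_av_a\varepsilon_a$. This is the error measure of a rule for $v'$. The rule has at most

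$$n_0\sum_a(N_a+m)^d\le(1-\delta)n+o(n)$$

nodes, and for large $n$ they all lie in $D$.

By scaling and Lemma A.3, the diagonal blocks satisfy

$$\mathcal E(\varepsilon_a)=h_a^{2s+d}\sum_{j,j'\in\{1,\dots,N_a\}^d}c_{j-j'}=(1+o(1))\,h_a^{2s}\,|Q_a|\,B(\mu).$$

Distinct cubes are at a positive distance. Each contains $O(h^{-d})$ filters of total variation $O(h^d)$. Proposition A.1 therefore gives

$$\mathcal E(\varepsilon_a,\varepsilon_{a'})=O(h^{2m})=o(h^{2s})\qquad(a\ne a').$$

We have $\sum_av_a^2|Q_a|g_a^{-2s/d}=\|v'\|_r^2$. With Lemma A.1, it follows that

$$n^{2s/d}\,\mathcal E_f(\varepsilon)\to\beta(1-\delta)^{-2s/d}\,n_0^{2s/d}B(\mu)\,\|v'\|_r^2 .$$

Use at most $\delta n/2$ further sites, on a grid, to integrate $v-v'$. By Lemma A.2 and (2.1),

$$\limsup\big(n^{2s/d}V_n(v)\big)^{1/2}\le(1-\delta)^{-s/d}\big(\beta n_0^{2s/d}B(\mu)\big)^{1/2}\|v'\|_r+C\delta^{-s/d}\|v-v'\|_2 ,$$

where $C$ does not depend on $v'$, $\mu$ or $\delta$. Let $v'\to v$ in $L^2(D)$, which implies $\|v'\|_r\to\|v\|_r$. Then let $\delta\to0$ and take the infimum over $n_0$ and $\mu$. This proves the limit.

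*Limiting distribution.* Let the designs be asymptotically optimal, and let $\lambda$ be any subsequential limit of their normalized counting measures. Since $A>0$, Theorem 4.1 gives $\int_{\{v\neq0\}} v^2g^{-2s/d}\le\|v\|_r^2$. This forces $\int g=1$ and equality in (7.5). So $\lambda$ has no singular part, and $g$ is proportional to $|v|^r$. ∎

**Proof of Theorem 4.3.** The first limit follows from Theorems 3.1 and 4.2. For the second, Theorems 3.1 and 4.1 give the lower bound, and it remains to prove the upper bound.

Put $x_n=1$. All gaps $x_{i+1}-x_i$ are comparable to $h=1/n$. Let $\varepsilon_i$ be the filter (2.2) formed from Lebesgue measure on $[x_i,x_{i+1})$ and the nodes $x_i,\dots,x_{i+m-1}$. For $i>n-m$, use the last $m$ nodes of $X_n^g$ instead.

Let $v'$ be continuous on $[0,1]$. Then $\varepsilon=\sum_iv'(x_i)\varepsilon_i$ is the error measure of a rule on $X_n^g$ for a step function $v_n'$, and $v_n'\to v'$ uniformly.

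Fix $t\in(0,1)$. Let $i=\lfloor nt\rfloor$, and define $y=y(t)$ by $\int_0^yg=t$. By continuity of $g$,

$$ng(y)\,(x_{i+j}-x_i)\to j\qquad\text{for each fixed }j.$$

Map $\varepsilon_{i+j}$ forward by $x\mapsto ng(y)(x-x_i)$, and multiply it by $ng(y)$. The resulting measures converge weakly to $\varepsilon^0(\cdot-j)$, where $\varepsilon^0$ is the filter of Lemma A.3 for $\mu=\delta_0$. Their Fourier transforms are dominated by (A.1). Hence

$$n^{2s+1}\mathcal E(\varepsilon_i,\varepsilon_{i+j})\to g(y)^{-2s-1}c_j .$$

By (A.2), the left side is bounded in absolute value by $C(1+|j|)^{-2(m-\nu)}$, which is summable in $j$. Also $\sum_jc_j=B(\delta_0)=2\zeta(2s)$. Dominated convergence, in the sum over $j$ and the integral over $t$, yields

$$n^{2s}\mathcal E(\varepsilon)\to2\zeta(2s)\int_0^1v'(y(t))^2\,g(y(t))^{-2s-1}\,dt=2\zeta(2s)\int_0^1v'^2g^{-2s}.$$

Lemma A.1 gives the same limit, multiplied by $\beta$, for $n^{2s}\mathcal E_f(\varepsilon)$. By (2.1) and Lemma A.2,

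$$V(X_n^g;v)^{1/2}\le\mathcal E_f(\varepsilon)^{1/2}+Cn^{-s}\|v-v_n'\|_2 .$$

Let $n\to\infty$, and then let $v'\to v$ in $L^2$. This proves the second limit. The two limits agree when $g\propto|v|^{2/(2s+1)}$. ∎

## Appendix A Covariances of local filters

The estimate (A.2) below is the counterpart, for our filters, of [6, Proposition A.1].

**Proposition A.1.** *Let $\varepsilon$ and $\varepsilon'$ be $h$-filters at $z$ and $z'$. Then*

$$|\hat\varepsilon(\xi)|\le C\|\varepsilon\|\min(1,h|\xi|)^m,\tag{A.1}$$

$$|\mathcal E(\varepsilon,\varepsilon')|\le Ch^{2\nu}\|\varepsilon\|\,\|\varepsilon'\|\,\big(1+|z-z'|/h\big)^{-2(m-\nu)}.\tag{A.2}$$

*Proof.* Taylor's formula at $z$ gives (A.1).

Dilating both measures by $h$ multiplies $\mathcal E$ by $h^{2\nu}$, so for (A.2) we may take $h=1$. Put $R=|z-z'|$. If $R\le4L$, the bound follows from (A.1), because $\min(1,|\xi|)^{2m}|\xi|^{-2s}$ is integrable.

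Let $R>4L$. By (7.3) and Fubini's theorem,

$$\mathcal E(\varepsilon,\varepsilon')=\frac{\pi^s}{\Gamma(s)}\int_0^\infty t^{\nu-1}\iint e^{-\pi|x-y|^2/t}\,\varepsilon(dx)\,\varepsilon'(dy)\,dt .$$

The image of $\varepsilon\otimes\varepsilon'$ under $(x,y)\mapsto x-y$ annihilates polynomials of degree less than $2m$. It is supported in the ball of radius $2L$ about $z-z'$. On this ball, the derivatives of order $2m$ of the Gaussian are bounded by $Ct^{-m}e^{-cR^2/t}$. By Taylor's formula, the double integral is at most $C\|\varepsilon\|\|\varepsilon'\|t^{-m}e^{-cR^2/t}$ in absolute value. Integrating over $t$ gives $C\|\varepsilon\|\|\varepsilon'\|R^{-2(m-\nu)}$. ∎

**Lemma A.1.** *Let $\varepsilon=\sum_j\varepsilon_j$, where the $\varepsilon_j$ are $h$-filters at points $z_j$ of a fixed bounded set. Suppose that each ball of radius $h$ contains a bounded number of the $z_j$. Put $\mathcal N^2=h^{-d}\sum_j\|\varepsilon_j\|^2$. Then, uniformly as $h\to0$,*

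$$\mathcal E(\varepsilon)\le Ch^{2s}\mathcal N^2,\qquad|\mathcal E_f(\varepsilon)-\beta\mathcal E(\varepsilon)|\le o(h^{2s})\,\mathcal N^2 .$$

*Proof.* Since $2(m-\nu)>d$, the matrix with entries $(1+|z_j-z_k|/h)^{-2(m-\nu)}$ has bounded row sums. Its operator norm is therefore bounded, and (A.2) gives the first inequality.

Given $\eta>0$, choose $R$ such that $|f(\xi)-\beta|\xi|^{-2s}|\le\eta|\xi|^{-2s}$ for $|\xi|>R$. There are $O(h^{-d})$ filters, so $\sum_j\|\varepsilon_j\|\le C\mathcal N$. By (A.1), we then have $|\hat\varepsilon(\xi)|\le C(h|\xi|)^m\mathcal N$. The third part of Assumption 2.1 gives

$$|\mathcal E_f(\varepsilon)-\beta\mathcal E(\varepsilon)|\le\eta\,\mathcal E(\varepsilon)+C_Rh^{2m}\mathcal N^2 .$$

As $m>s$ and $\eta$ is arbitrary, the second inequality follows. ∎

**Lemma A.2.** *For small $h$ and all $u\in L^2(D)$,*

$$V(h\mathbb Z^d\cap D;u)\le Ch^{2s}\|u\|_2^2 .$$

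*When $D=(0,1)$, the same bound holds for $X_n^g$ with $h=1/n$.*

*Proof.* Partition $D$ into cells $C_j$ by intersecting it with the cubes of the grid. A bounded Lipschitz domain satisfies an interior cone condition. So within distance $Ch$ of each cell there is a translate of $h\{0,\dots,m-1\}^d$ contained in $h\mathbb Z^d\cap D$.

Apply (2.2) to $\sigma=u1_{C_j}dx$. The resulting filters satisfy $\|\varepsilon_j\|^2\le Ch^d\int_{C_j}u^2$, and their sum is the error measure of a rule for $u$. Lemma A.1 gives the bound. For $X_n^g$, use the cells $[x_i,x_{i+1})$ and $m$ neighboring nodes. ∎

**Lemma A.3.** *Let $\mu=\sum_lw_l\delta_{y_l}$ be a periodic rule with $y_l\in[0,1)^d$. Let $\varepsilon^0$ be the filter (2.2) formed from $\sigma=1_{[0,1)^d}dx-\sum_lw_l\delta_{y_l}$ and the points $y_1+\{0,\dots,m-1\}^d$. Then the numbers $c_j=\mathcal E(\varepsilon^0,\varepsilon^0(\cdot-j))$, $j\in\mathbb Z^d$, are absolutely summable, and $\sum_jc_j=B(\mu)$.*

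*Proof.* Summability follows from (A.2).

The measure $\sigma$ has total mass zero. So the correction in (2.2) has total mass zero, and it is supported on $y_1+\mathbb Z^d$. Its Fourier transform therefore vanishes on $\mathbb Z^d$. Thus $\hat\varepsilon^0(k)=-\hat\mu(k)$ for $k\in\mathbb Z^d\setminus\{0\}$.

Put $\Phi(\xi)=|\hat\varepsilon^0(\xi)|^2|\xi|^{-2s}$ and $\Phi(0)=0$. By (A.1) and $m>s$, this function is continuous and bounded by $C(1+|\xi|)^{-2s}$. Its periodization is continuous and has Fourier coefficients $c_j$. Evaluating the Fourier series at the origin gives $\sum_jc_j=\sum_k\Phi(k)=B(\mu)$. ∎

## Appendix B Auxiliary results

### B.1 A variant of Schur's product theorem

The following inequality is due to Vybíral [18]. We include the proof because we need the case of equality.

**Lemma B.1.** *Let $M$ be a complex positive definite function on $\mathbb R^d$ or $\mathbb T^d$. For any points $x_1,\dots,x_n$ and real $w_1,\dots,w_n$,*

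$$\sum_{i,j}w_iw_j|M(x_i-x_j)|^2\ge\frac{M(0)^2}{n}\Big(\sum_iw_i\Big)^2 .$$

*If equality holds and the right side is nonzero, then the $w_i$ are equal and $M(x_i-x_j)=0$ for $i\ne j$.*

*Proof.* Choose $p_1,\dots,p_n\in\mathbb C^n$ with $p_i^*p_j=M(x_i-x_j)$, and put $T=\sum_iw_ip_ip_i^*$. The left side is $\operatorname{tr}T^2$, and the right side is $(\operatorname{tr}T)^2/n$. The inequality is the Cauchy–Schwarz inequality for the eigenvalues of the Hermitian matrix $T$.

In the case of equality, $T=cI$ with $c\ne0$. The $p_i$ are then a basis. Comparing coefficients in $Tp_j=cp_j$ gives $w_i\,p_i^*p_j=c\,1_{\{i=j\}}$, which proves the last assertion. ∎

### B.2 Periodic functions that vanish on a design

For an $\ell$-periodic function $u=\sum_{k\in\ell^{-1}\mathbb Z^d}u_k\,e(k\cdot x)$, write

$$[u]_0^2=\sum_k|u_k|^2,\qquad[u]_s^2=\sum_k|k|^{2s}|u_k|^2,\qquad\Lambda u=\sum_k|k|^su_k\,e(k\cdot x).$$

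**Lemma B.2.** *Let $h=\ell/N$ for a positive integer $N$. Let $Y\subset\mathbb R^d/\ell\mathbb Z^d$ be finite and contain the grid $h\mathbb Z^d$. There are a number $b$ and a real continuous $\ell$-periodic function $u$, vanishing on $Y$, such that*

$$u_0=[u]_s^2=b,\qquad A\big(|Y|/\ell^d\big)^{-2s/d}\le b\le Ch^{2s},\qquad[u]_0\le Ch^{2s}.$$

*The constant $C$ depends only on $d$ and $s$.*

*Proof.* Let $b$ be the minimum of

$$\sum_{k\in\ell^{-1}\mathbb Z^d\setminus\{0\}}|k|^{-2s}|\hat\mu(k)|^2$$

over real measures $\mu$ on $Y$ of total mass one. This is a nonnegative quadratic function on a finite-dimensional affine space, so a minimizer $\mu$ exists. Rescaling to $\mathbb T^d$ gives the lower bound on $b$. Equal weights on the grid give the upper bound.

Put $U(x)=\sum_{k\ne0}|k|^{-2s}\hat\mu(k)\,e(k\cdot x)$. Perturbing $\mu$ by multiples of $\delta_y-\delta_{y'}$ shows that $U$ is constant on $Y$. The constant is $\int U\,d\mu=b$. Hence $u=b-U$ vanishes on $Y$, and $u_0=[u]_s^2=b$.

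Since $u$ vanishes on the grid, $\sum_{j\in\mathbb Z^d}u_{k+j/h}=0$ for every $k$. Suppose that $hk\in[-1/2,1/2)^d$. Then $|k+j/h|\ge|j|_\infty/(2h)$ for $j\ne0$. As $2s>d$, the Cauchy–Schwarz inequality gives

$$|u_k|^2\le Ch^{2s}\sum_{j\ne0}|k+j/h|^{2s}\,|u_{k+j/h}|^2 .$$

Every other frequency satisfies $|k|\ge1/(2h)$. Summing over $k$ gives $[u]_0^2\le Ch^{2s}[u]_s^2\le Ch^{4s}$. ∎

**Lemma B.3.** *Fix $\ell>0$ and $\chi\in C_c^\infty(\mathbb R^d)$. For every $\eta>0$ and every $\ell$-periodic $u$ with $[u]_0+[u]_s<\infty$,*

$$\|\Lambda(\chi u)-\chi\Lambda u\|_2\le C_{\chi,\ell}\big(\eta\,[u]_s+C_\eta\,[u]_0\big).$$

*Proof.* The Fourier transform of $\Lambda(\chi u)-\chi\Lambda u$ is

$$\sum_ku_k\,\hat\chi(\xi-k)\,\big(|\xi|^s-|k|^s\big).$$

We have

$$\big||\xi|^s-|k|^s\big|\le\eta|k|^s+C_\eta|\xi-k|^s,$$

as one sees by separating the cases $|\xi-k|\le\theta|k|$ and $|\xi-k|>\theta|k|$ for a small $\theta=\theta(\eta)$.

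The function $\psi(\xi)=(1+|\xi|^s)|\hat\chi(\xi)|$ decreases rapidly. For any nonnegative sequence $(\alpha_k)$, the Cauchy–Schwarz inequality gives

$$\Big\|\sum_k\alpha_k\,\psi(\cdot-k)\Big\|_2^2\le\|\psi\|_1\,\sup_\xi\sum_k\psi(\xi-k)\,\sum_k\alpha_k^2 .$$

Take $\alpha_k=(\eta|k|^s+C_\eta)|u_k|$ and apply Plancherel's theorem. ∎
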